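\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Dyadic Labellings and Elementary Indivisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Meir's theorem that some countable structure in a finite relational language is both rigid and elementarily indivisible. We label the ordered pairs of natural numbers generically by dyadic rationals and read a single ternary relation off the labels. Each point is then identified by counting the connected components of a graph, while monochromatic elementary copies come from the pigeonhole argument for the random graph. No products of structures are needed.
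\end{abstract}

\maketitle

\section{Introduction}

Many familiar mathematical objects can be built by meeting all finite requirements one after another. Order theory has the rational line, graph theory has the random graph, and model theory has Fra\"iss\'e limits in general. These objects are highly symmetric, and the first two also reappear inside one part of any partition of their points into two parts. It is natural to ask how much symmetry such a partition property forces.

Hasson, Kojman and Onshuus \cite{HKO11} introduced the following form of the property.

\begin{definition}
A relational structure $\cM$ is \emph{elementarily indivisible} if, whenever its points are coloured red and blue, some elementary embedding $\cM\to\cM$ has a monochromatic image.
\end{definition}

They asked whether it is compatible with being \emph{rigid}, that is, with having no automorphism other than the identity.

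\begin{question}[{\cite[Question 6.7]{HKO11}}]\label{q:rigid}
Can an elementarily indivisible structure be rigid?
\end{question}

Meir \cite[Theorem 6.2]{Me22} answered this with a countable example in a finite language. His proof, the only earlier one we know of, develops a theory of lexicographic products along infinite trees. It transfers elementary embeddings to these products and shows that, under suitable hypotheses, their countable dense substructures are unique, homogeneous and indivisible. It also draws on \cite{Me16} for quantifier elimination in finite products, and for an infinite family of pairwise non-isomorphic elementarily indivisible structures that embed elementarily in one another. Rigidity is obtained by marking different nodes of the tree with different members of this family.

In this paper we prove the same theorem directly, with a single ternary relation (Theorem~\ref{thm:main}). We choose labels $\ell(x,y)\in 2^{-x}\bZ$ generically, for $x,y\in\omega$, and put
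\[
R(x,y,z)\iff \ell(x,z)-\ell(x,y)=1 .
\]
Thus the point $x$ is marked by $2^x$ copies of $\bZ$ with the successor relation. Automorphisms preserve the number of copies, but first-order formulas cannot count them.

The use of markers that are non-isomorphic but elementarily equivalent is Meir's idea. The saving comes from placing the markers on the labels, which are not coloured, instead of building them from points, which are. The markers then need no partition property of their own, and none of the results listed above is required.

The remaining ingredients also have precedents. A generic edge colouring with infinitely many colours is coded by one quaternary relation in \cite[Corollary 6.6]{HKO11} (see also \cite[Example 2.5]{Me16}). That structure is elementarily indivisible, but its automorphism group is transitive. Generic families of structures indexed by a parameter are studied in \cite{Ba02,CR16}. Lemma~\ref{lem:mono} adapts the usual pigeonhole argument for the random graph (see \cite{Ca97}), and Lemmas~\ref{lem:succ} and~\ref{lem:elem} adapt the Ehrenfeucht--Fra\"iss\'e argument that connectivity is not first-order (see \cite{EF95}). All three lemmas are proved in full below.

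We end with a comment on how the example behaves in $\cL_{\omega_1,\omega}$.

\section{Preliminaries}

For $x\in\omega$, let $D_x:=2^{-x}\bZ$. These additive groups form a chain $\bZ=D_0\subset D_1\subset\cdots$, whose union $D$ is the group of dyadic rationals. We write $\bar u w$ for the tuple $\bar u$ followed by the element $w$.

\begin{definition}
For $\bar u,\bar u'\in D^n$ and $k\in\omega$, write $\bar u\sim_k\bar u'$ if
\[
u_i-u_j=d\iff u'_i-u'_j=d
\]
for all $i,j$ and all integers $d$ with $|d|\le 2^k$.
\end{definition}

Each $\sim_k$ is an equivalence relation, and $\sim_{k+1}$ refines $\sim_k$.

\begin{lemma}\label{lem:succ}
Suppose that $\bar u\sim_{k+1}\bar u'$ and that the entries of $\bar u'$ lie in $D_x$. Then for every $w\in D$ there is $w'\in D_x$ with $\bar u w\sim_k\bar u'w'$.
\end{lemma}

\begin{proof}
If $w=u_i+e$ for some $i$ and some integer $e$ with $|e|\le 2^k$, take $w':=u'_i+e$. For an integer $d$ with $|d|\le 2^k$ we have $|d-e|\le 2^{k+1}$, so for every $j$,
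\[
w-u_j=d\iff u_i-u_j=d-e\iff u'_i-u'_j=d-e\iff w'-u'_j=d .
\]
Otherwise, take for $w'$ any integer greater than all the numbers $u'_j+2^k$.
\end{proof}

\section{Dyadic labellings}

\begin{definition}\
\begin{enumerate}
\item A \emph{labelling} is a map $\ell:\omega^2\to D$ such that $\ell(x,x)=0$ and $\ell(x,y)\in D_x$ for all $x,y$.
\item A \emph{request} is a finite set of triples $(a,u,v)$ with $a\in\omega$, $u\in D_a$ and $v\in D$, no two of which have the same first coordinate.
\item Given $\ell$, a point $y\in\omega$ \emph{realizes} a request $p$ if
\[
y>a,\qquad \ell(a,y)=u,\qquad \ell(y,a)=v\qquad\text{for all }(a,u,v)\in p .
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generic}
There is a labelling in which every request is realized.
\end{lemma}

\begin{proof}
List the requests as $p_0,p_1,\dots$. Choose $y_0<y_1<\cdots$ so large that $y_n>a$ and $v\in D_{y_n}$ for all $(a,u,v)\in p_n$. For each such triple, put $\ell(a,y_n):=u$ and $\ell(y_n,a):=v$. No pair is labelled twice, since its larger entry determines $n$ and its smaller entry then determines the triple. Give all other pairs the label $0$.
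\end{proof}

Fix such a labelling $\ell$ from now on.

\begin{definition}\label{def:M}
Let $\cM:=(\omega,R)$, where $R(x,y,z)$ holds if $\ell(x,z)-\ell(x,y)=1$.
\end{definition}

\begin{proposition}\label{prop:rigid}
$\cM$ is rigid.
\end{proposition}

\begin{proof}
Let $G_x$ be the undirected graph on $\omega$ in which $y$ and $z$ are joined whenever $R(x,y,z)$ holds. The map $y\mapsto\ell(x,y)$ is onto $D_x$, because each request $\{(x,u,0)\}$ is realized. It follows that $y$ and $z$ are connected in $G_x$ exactly when $\ell(x,z)-\ell(x,y)\in\bZ$. Indeed, each edge changes the value of $\ell(x,\cdot)$ by $\pm1$. Conversely, a non-zero integer difference is bridged by points taking the intermediate values, and two points with the same value have a common neighbour.

So $G_x$ has $[D_x:\bZ]=2^x$ components. An automorphism $\sigma$ of $\cM$ is an isomorphism from $G_x$ to $G_{\sigma(x)}$, whence $\sigma(x)=x$.
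\end{proof}

\section{Elementary indivisibility of the labelled structure}

We now prove Meir's theorem in the following form, which answers Question~\ref{q:rigid} affirmatively.

\begin{theorem}\label{thm:main}
The countable structure $\cM$, whose language consists of one ternary relation symbol, is rigid and elementarily indivisible.
\end{theorem}

Say that $f:\omega\to\omega$ \emph{preserves labels} if $\ell(f(x),f(y))=\ell(x,y)$ for all $x,y$. We need two lemmas about such maps.

\begin{lemma}\label{lem:mono}
For every colouring of $\omega$ in red and blue, some label-preserving injection has a monochromatic image.
\end{lemma}

\begin{proof}
There are a request $p$ and a colour such that every request containing $p$ has a realization of that colour. Indeed, if every request has a red realization, take $p=\emptyset$ and the colour red. If not, take a request $p$ with no red realization and the colour blue.

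We choose realizations $f(0)<f(1)<\cdots$ of $p$ recursively, letting $f(y)$ be a point of that colour which realizes
\[
p\cup\bigl\{\bigl(f(x),\,\ell(x,y),\,\ell(y,x)\bigr) : x<y\bigr\}.
\]
This set is a request. Its first coordinates are distinct because the points $f(x)$ are distinct and exceed all first coordinates in $p$. Moreover, $f(x)\ge x$ gives $\ell(x,y)\in D_x\subseteq D_{f(x)}$. By the definition of realization, $f$ is strictly increasing and preserves labels.
\end{proof}

\begin{lemma}\label{lem:elem}
Every label-preserving injection $f$ is an elementary embedding of $\cM$ into itself.
\end{lemma}

\begin{proof}
Write $\ell(x,\bar a)$ for $(\ell(x,a_1),\dots,\ell(x,a_n))$. For $\bar a,\bar b\in\omega^n$, each without repetitions, define
\[
\bar a\approx_k\bar b\iff \ell(a_i,\bar a)\sim_k\ell(b_i,\bar b)\text{ for every }i .
\]
We have $\bar a\approx_k f(\bar a)$ for all $k$, since the tuples of labels being compared are equal. So it suffices to show that if $\bar a\approx_k\bar b$, then $\bar a$ and $\bar b$ satisfy the same formulas of quantifier rank at most $k$. We use induction on $k$.

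The case $k=0$ holds because $R(a_i,a_j,a_m)$ says that the $m$-th entry of $\ell(a_i,\bar a)$ exceeds its $j$-th entry by $1$, and $\sim_0$ preserves this.

Now let $\bar a\approx_{k+1}\bar b$. Agreement on formulas passes to Boolean combinations, and $\approx_{k+1}$ is symmetric. Hence it is enough, given $\psi$ of rank at most $k$ and a point $a$ with $\cM\models\psi(\bar a,a)$, to find $b$ with $\cM\models\psi(\bar b,b)$. If $a=a_i$, then $b:=b_i$ works, by the induction hypothesis applied to $\psi(\bar x,x_i)$. Otherwise, for each $i$, Lemma~\ref{lem:succ} gives $w_i\in D_{b_i}$ with
\[
\ell(a_i,\bar a a)\ \sim_k\ \bigl(\ell(b_i,\bar b),\,w_i\bigr).
\]
Let $b$ realize the request $\{(b_i,\,w_i,\,\ell(a,a_i)) : 1\le i\le n\}$. Then $b$ does not occur in $\bar b$, and
\[
\ell(a_i,\bar a a)\sim_k\ell(b_i,\bar b b)\ \text{ for every }i,\qquad \ell(a,\bar a a)=\ell(b,\bar b b).
\]
Thus $\bar a a\approx_k\bar b b$, and the induction hypothesis gives $\cM\models\psi(\bar b,b)$.
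\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rigidity is Proposition~\ref{prop:rigid}. Given a colouring in two colours, Lemma~\ref{lem:mono} provides a label-preserving injection with a monochromatic image, and Lemma~\ref{lem:elem} shows that it is elementary.
\end{proof}

\begin{remark}
For any strictly increasing $h:\omega\to\omega$, the same proof works with $D_x:=2^{-h(x)}\bZ$. The graph $G_x$ then has $2^{h(x)}$ components, so the isomorphism type of the structure determines the range of $h$. This gives $2^{\aleph_0}$ pairwise non-isomorphic examples.
\end{remark}

\subsection{The example in $\cL_{\omega_1,\omega}$}

Meir also shows that a countable structure which always has monochromatic $\cL_{\omega_1,\omega}$-elementary copies of itself has a transitive automorphism group \cite[Section 6.1]{Me22}. In $\cM$ the difference between the two logics is easy to see. Being connected in $G_x$ is a countable disjunction of first-order conditions, so ``$G_x$ has exactly $2^n$ components'' is an $\cL_{\omega_1,\omega}$-formula in $x$, and it defines the point $n$. Every point of $\cM$ is therefore $\cL_{\omega_1,\omega}$-definable. Yet all points have the same first-order type, since any two $1$-tuples are $\approx_k$-equivalent for every $k$.

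\begin{thebibliography}{HKO11}

\bibitem[Ba02]{Ba02}
A.~Baudisch, \emph{Generic variations of models of $T$}, J. Symbolic Logic \textbf{67} (2002), 1025--1038.

\bibitem[Ca97]{Ca97}
P.~J.~Cameron, \emph{The random graph}, in: The Mathematics of Paul Erd\H{o}s II, Algorithms Combin. \textbf{14}, Springer, 1997, 333--351.

\bibitem[CR16]{CR16}
A.~Chernikov and N.~Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. \textbf{16} (2016), 1650009.

\bibitem[EF95]{EF95}
H.-D.~Ebbinghaus and J.~Flum, \emph{Finite Model Theory}, Springer, 1995.

\bibitem[HKO11]{HKO11}
A.~Hasson, M.~Kojman and A.~Onshuus, \emph{On symmetric indivisibility of countable structures}, in: Model Theoretic Methods in Finite Combinatorics, Contemp. Math. \textbf{558}, Amer. Math. Soc., 2011, 417--452.

\bibitem[Me16]{Me16}
N.~Meir, \emph{On products of elementarily indivisible structures}, J. Symbolic Logic \textbf{81} (2016), 951--971. Numbering as in arXiv:1502.00897.

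\bibitem[Me22]{Me22}
N.~Meir, \emph{Infinite lexicographic products}, Ann. Pure Appl. Logic \textbf{173} (2022), 102991. Numbering as in arXiv:1702.08766.

\end{thebibliography}

\end{document}
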